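\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Mat}{\textnormal{Mat}_{\mathbb{C}}(K,N)}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\W}{\mathbb{W}_N}
\newcommand{\Wc}{\overline{\mathbb{W}}_N}
\newcommand{\Van}{\mathsf{\Delta}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}

\title{\large \bf AN ELEMENTARY APPROACH TO THE SINGULAR VALUES OF COMPLEX MATRIX BROWNIAN MOTION WITH DRIFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assiotis proved that the squared singular values of a complex $K\times N$ matrix Brownian motion, started at zero and with an arbitrary matrix drift, form a Markov process, and he found its transition density. We give a short, self-contained proof of this theorem. Time inversion turns the drift into a starting point, which reduces the statement in a few lines to the driftless case. We settle that case by computing the Laplacian of a polynomial one matrix entry at a time. The proof uses no stochastic calculus and no integration over unitary groups.
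\end{abstract}

\tableofcontents

\section{Introduction}

The norm of a Brownian motion in Euclidean space is a Markov process, because the increments are rotation invariant. A drift destroys this invariance. Rogers and Pitman \cite{RogersPitman} showed that the norm is Markov all the same, provided the motion starts at the origin. Assiotis \cite[Theorem 1.1]{Assiotis} extended their result to the singular values of a rectangular complex matrix. The purpose of this note is to give a simpler proof of his theorem.

The proof in \cite{Assiotis} applies Girsanov's theorem and averages the resulting density over two unitary groups. It then quotes two substantial results. One is the evaluation of this average, the Berezin--Karpelevich integral \cite{BK,GuhrWettig,JSV}. The other is the theorem of K\"onig and O'Connell \cite{KO} on the driftless process, which comes from a singular system of stochastic differential equations, see also \cite{Demni}.

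We replace the change of measure, the averaging and the matrix integral by a single observation. Read backwards in time and rescaled, a Brownian motion with drift $\bM$ is a driftless one started at $\bM$. Hence the drift enters a finite-dimensional density of the singular values through one factor only, and this factor is the required Doob transform. For a reader who accepts the driftless theorem, the proof ends there. We also prove the driftless theorem, and the hardest computation in doing so is finding the eigenvalues of a $2\times2$ matrix. The Berezin--Karpelevich formula then comes out as a consequence.

The ideas we combine have precedents. The exchange of drift and starting point under time inversion goes back, for Bessel processes, to Watanabe \cite{Watanabe} and Pitman and Yor \cite{PitmanYor}. It was used for Wishart processes in \cite{DDMY}. Closest to our reduction are the works of Gallardo and Yor \cite{GallardoYor} and Lawi \cite{Lawi}, who show that time inversion produces a Doob transform whenever the transition density has a certain product form. The non-colliding squared Bessel process is a known example, see \cite{ACGZ}. Katori \cite{Katori} established the corresponding relation for non-colliding Brownian motions, starting from their known transition densities. We argue in the opposite direction and obtain the density from the inversion of the matrix. More recently, Voit has studied Bessel processes with drift for arbitrary root systems, including projections of Euclidean Brownian motions with drift, in terms of multivariate Bessel functions; see \cite{Voit} and the references there.

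In the driftless case, conjugating the radial Laplacian by the Vandermonde determinant is the central step both in \cite{KO} and in the heat equation proofs of matrix integrals \cite{IZ,GuhrWettig,JSV}. For square matrices, an entrywise computation of this Laplacian appears in \cite{Rabaoui}. Testing against symmetric polynomials and appealing to the moment problem is a device used for intertwinings in \cite{RamananShkolnikov,AssiotisBeta}. Here it removes all analysis at the boundary of the chamber. Our contribution is to assemble these ideas into a proof that quotes only textbook facts.

The next two subsections fix the notation and state the results with and without drift.

\subsection{The process with drift}

Fix $K\ge N\ge1$ and put $\nu=K-N$. We write $\Mat$ for the complex $K\times N$ matrices. A matrix Brownian motion $(\bB_t;t\ge0)$ is a process in $\Mat$ whose entries have as real and imaginary parts $2KN$ independent standard Brownian motions started at $0$. Let
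\begin{align*}
\W=\{x\in\mathbb{R}^N:0<x_1<\cdots<x_N\},\qquad |x|=\sum_{i=1}^N x_i,\qquad \Van(x)=\prod_{i<j}(x_j-x_i),
\end{align*}
and let $\Wc$ be the closure of $\W$ in $\mathbb{R}^N$. For $\bA\in\Mat$, let $\sv(\bA)\in\Wc$ list the eigenvalues of $\bA^*\bA$ in non-decreasing order. All determinants below are $N\times N$, and all densities are with respect to Lebesgue measure.

With $I_\nu$ the modified Bessel function, define
\begin{align*}
g(z)=z^{-\nu/2}I_\nu(\sqrt z)=\sum_{m\ge0}c_mz^m,\qquad c_m=\frac{1}{2^{2m+\nu}\,m!\,(m+\nu)!}.
\end{align*}
The squared Bessel transition density of index $\nu$ is
\begin{align}\label{besq}
q_t(x,y)=\frac{y^\nu}{2t^{\nu+1}}\,e^{-\frac{x+y}{2t}}\,g\!\left(\frac{xy}{t^2}\right).
\end{align}
That is, $q_t(x,\cdot)$ is the density of the squared norm at time $t$ of a Brownian motion in $\mathbb{R}^{2\nu+2}$ started at a point of squared norm $x$, see \cite[Chapter XI]{RevuzYor}.

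\begin{thm}[Assiotis]\label{main}
Let $\bM\in\Mat$ be arbitrary and let $\mu=\sv(\bM)$. Then $(\sv(\bB_t+t\bM);t\ge0)$ is a Markov process, with transition density on $\W$ given by
\begin{align}\label{kernel}
q_t^\mu(x,y)=e^{-t|\mu|/2}\,\frac{\det\big(g(\mu_iy_j)\big)}{\det\big(g(\mu_ix_j)\big)}\,\det\big(q_t(x_i,y_j)\big).
\end{align}
\end{thm}

\begin{rmk}
In the notation of \cite{Assiotis}, $g(\mu_ix)=\phi^{(\nu)}_{\mu_i/2}(x)$. If $\mu$ has repeated coordinates, or if $x$ is on the boundary of $\W$, then \eqref{kernel} is understood by continuity. We show below that these limits exist. The proof treats all $\mu$ at once, and it also identifies $q_t^\mu(0,\cdot)$ as the entrance law.
\end{rmk}

\begin{rmk}
The paper \cite{Assiotis} goes on to realise the kernel \eqref{kernel} through conditioned diffusions and through interlacing arrays. Those are separate results, and we do not revisit them.
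\end{rmk}

\subsection{The process without drift}

For $x,y\in\W$ and $t>0$, let
\begin{align}\label{pdef}
p_t(x,y)=\frac{\Van(y)}{\Van(x)}\det\big(q_t(x_i,y_j)\big),
\end{align}
again extended to $\Wc$ by continuity. We need the result of K\"onig and O'Connell in the following form, which concerns a single Gaussian matrix.

\begin{prop}\label{driftless}
For every $\bA\in\Mat$ and $t>0$, the random vector $\sv(\bA+\bB_t)$ has density $p_t(\sv(\bA),\cdot)$ on $\W$.
\end{prop}

\paragraph{Organisation of the paper} Section \ref{SecDrift} deduces Theorem \ref{main} from Proposition \ref{driftless}. Section \ref{SecNoDrift} proves the proposition. It takes from Section \ref{SecDrift} only the fact that $p_t$ is continuous and non-negative.

\section{The process with drift: proofs}\label{SecDrift}

The plan is to write down the finite-dimensional densities backwards in time and compare them with those for $\bM=0$. We first put the kernels in a form that is valid on the closed chamber. Set
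\begin{align*}
G(x,y)=\frac{\det\big(g(x_iy_j)\big)}{\Van(x)\Van(y)},\qquad x,y\in\W.
\end{align*}

\begin{lem}\label{series}
$G$ is the sum of an everywhere convergent power series with non-negative coefficients, and $G(0,y)=G(0,0)>0$ for all $y$.
\end{lem}

\begin{proof}
The Cauchy--Binet formula gives the classical expansion
\begin{align*}
G(x,y)=\sum_{0\le m_1<\cdots<m_N}c_{m_1}\cdots c_{m_N}\,S_m(x)S_m(y),\qquad S_m(x)=\frac{\det\big(x_i^{m_j}\big)}{\Van(x)}.
\end{align*}
The Schur polynomial $S_m$ is homogeneous with non-negative coefficients \cite[Sections I.3 and I.5]{Macdonald}. It equals $1$ for $m=(0,\dots,N-1)$ and has positive degree otherwise. The series converges on $\W\times\W$, which contains points with all coordinates arbitrarily large, so it converges everywhere.
\end{proof}

In particular, $G$ is continuous and strictly positive on $\Wc\times\Wc$. Substituting \eqref{besq} into \eqref{pdef}, and comparing \eqref{kernel} with \eqref{pdef}, we get
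\begin{align}
p_t(x,y)&=w_t(y)\,e^{-|x|/(2t)}\,G(x,y/t^2),\label{pform}\\
q_t^\mu(x,y)&=e^{-t|\mu|/2}\,\frac{G(\mu,y)}{G(\mu,x)}\,p_t(x,y),\label{qform}
\end{align}
where $w_t(y)=2^{-N}t^{-NK}e^{-|y|/(2t)}\Van(y)^2\prod_jy_j^\nu$. The right hand sides are the continuous, non-negative extensions to $x,y,\mu\in\Wc$ referred to in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0=t_0<t_1<\cdots<t_n$. By Proposition \ref{driftless} and independence of increments, for any $\bA$ the vectors $\sv(\bA+\bB_{t_k})$, $1\le k\le n$, have joint density
\begin{align}\label{chain}
\prod_{k=1}^np_{t_k-t_{k-1}}\big(x^{(k-1)},x^{(k)}\big),\qquad x^{(0)}=\sv(\bA).
\end{align}
The process $\tilde\bB_u=u\bB_{1/u}$, with $\tilde\bB_0=0$, is again a matrix Brownian motion \cite[Chapter I]{RevuzYor}, and
\begin{align*}
\sv(\bB_t+t\bM)=t^2\,\sv\big(\bM+\tilde\bB_{1/t}\big).
\end{align*}
Apply \eqref{chain} to $\bM+\tilde\bB$ at the times $1/t_n<\cdots<1/t_1$. Only the first factor involves the starting point. Hence the vectors $\sv(\bB_{t_k}+t_k\bM)$, $1\le k\le n$, have a joint density of the form
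\begin{align*}
\rho^\mu=p_{1/t_n}\big(\mu,x^{(n)}/t_n^2\big)\,R\big(x^{(1)},\dots,x^{(n)}\big),
\end{align*}
where $R$ does not depend on $\bM$. By \eqref{pform} and Lemma \ref{series},
\begin{align*}
p_{1/t}(\mu,y/t^2)=h_t(y)\,p_{1/t}(0,y/t^2),\qquad\text{where}\quad h_t(y)=e^{-t|\mu|/2}\,\frac{G(\mu,y)}{G(\mu,0)}.
\end{align*}
Here we used the symmetry of $G$, which gives $G(\mu,0)=G(0,0)$. Therefore $\rho^\mu=h_{t_n}(x^{(n)})\,\rho^0$.

On the other hand, $\rho^0$ equals \eqref{chain} with $x^{(0)}=0$, almost everywhere. Since $h_0(0)=1$, telescoping and \eqref{qform} give, almost everywhere,
\begin{align*}
\rho^\mu=\prod_{k=1}^n\frac{h_{t_k}(x^{(k)})}{h_{t_{k-1}}(x^{(k-1)})}\,p_{t_k-t_{k-1}}\big(x^{(k-1)},x^{(k)}\big)=\prod_{k=1}^nq^\mu_{t_k-t_{k-1}}\big(x^{(k-1)},x^{(k)}\big).
\end{align*}
This holds for every $n$. So the conditional density at time $t_n$, given the values at times $t_1,\dots,t_{n-1}$, is $q^\mu_{t_n-t_{n-1}}(x^{(n-1)},\cdot)$. This is the assertion of the theorem.
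\end{proof}

\begin{rmk}
The kernel has no exceptional starting points. Since $q_1^\mu(0,\cdot)>0$ on $\W$, the proof shows that $q_t^\mu(x,\cdot)$ has mass one for almost every $x\in\W$. Equivalently,
\begin{align*}
\int_{\W}w_t(y)\,G(x,y/t^2)\,G(\mu,y)\,dy=e^{t|\mu|/2+|x|/(2t)}\,G(\mu,x).
\end{align*}
By Tonelli's theorem the left hand side is a power series in $x$ with non-negative coefficients. It is finite almost everywhere on $\W$, hence finite and continuous everywhere. So the identity holds for all $x\in\Wc$. By \eqref{qform}, the semigroup property is inherited from $p_t$.
\end{rmk}

\begin{rmk}
Although we do not need it, the Berezin--Karpelevich formula now follows. The density of $\bB_1+\bM$ relative to that of $\bB_1$, at the matrix $\bA$, is $\exp(\Re\Tr(\bM^*\bA)-|\mu|/2)$. Its conditional expectation given $\sv$ is $h_1$, by the case $n=1$ above. The law of $\bB_1$ is invariant under unitary multiplication on both sides, so with Haar probability measures
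\begin{align*}
\int_{\mathbb{U}(K)}\int_{\mathbb{U}(N)}e^{\Re\Tr(\bM^*\mathbf{U}\bA\mathbf{V})}\,d\mathbf{V}\,d\mathbf{U}=\frac{G(\sv(\bM),\sv(\bA))}{G(0,0)}
\end{align*}
for almost every $\bA$, and for every $\bA$ by continuity.
\end{rmk}

\section{The process without drift: proofs}\label{SecNoDrift}

We prove Proposition \ref{driftless} by comparing moments. On polynomials the heat semigroup is a finite exponential series, so the comparison comes down to one identity between differential operators.

Let $\mathcal{L}$ be one half of the Laplacian on $\Mat\cong\mathbb{R}^{2KN}$, and let
\begin{align*}
\mathsf{L}=\sum_{i=1}^N\mathsf{L}_i,\qquad \mathsf{L}_i=2x_i\partial_i^2+2(\nu+1)\partial_i.
\end{align*}
Let $F$ be a symmetric polynomial in $N$ variables. Then $F(\sv(\bA))$ is a polynomial in the traces $\Tr\big((\bA^*\bA)^k\big)$, so $F\circ\sv$ is a polynomial on $\mathbb{R}^{2KN}$. Moreover $\mathsf{L}(\Van F)$ is antisymmetric, so
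\begin{align*}
\mathsf{D}F=\Van^{-1}\,\mathsf{L}(\Van F)
\end{align*}
is again a symmetric polynomial.

\begin{lem}\label{radial}
For every symmetric polynomial $F$ we have $\mathcal{L}(F\circ\sv)=(\mathsf{D}F)\circ\sv$.
\end{lem}

\begin{proof}
Both sides are continuous, and both are invariant under $\bA\mapsto\mathbf{U}\bA\mathbf{V}$ for unitary $\mathbf{U},\mathbf{V}$. By the singular value decomposition, it suffices to compare them at a matrix with diagonal entries $\sqrt{x_1},\dots,\sqrt{x_N}$, where $x\in\W$, and all other entries zero.

Add $\zeta\in\mathbb{C}$ to the entry in row $k$ and column $i$, and put $r=|\zeta|^2$. The contribution of this entry to $\mathcal{L}(F\circ\sv)$ is half the Laplacian in $\zeta$ at $\zeta=0$. For the function $r$ this quantity equals $2$. There are three cases.
\begin{itemize}
\item If $k=i$, then $x_i$ becomes $|\sqrt{x_i}+\zeta|^2$ and the other eigenvalues stay fixed. The contribution is $2x_i\partial_i^2F+2\partial_iF$.
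\item If $k>N$, then $x_i$ becomes $x_i+r$ and the other eigenvalues stay fixed. The contribution is $2\partial_iF$, and there are $\nu$ such rows.
\item If $k\le N$ and $k\ne i$, then only the $2\times2$ block $\mathbf{C}$ with indices $i,k$ changes. It is triangular, so $\mathbf{C}^*\mathbf{C}$ has trace $x_i+x_k+r$ and determinant $x_ix_k$. Thus $x_i$ and $x_k$ become the roots of $(z-x_i)(z-x_k)=rz$, which are
\begin{align*}
x_i+\frac{r\,x_i}{x_i-x_k}+O(r^2)\qquad\text{and}\qquad x_k+\frac{r\,x_k}{x_k-x_i}+O(r^2).
\end{align*}
The contribution is $2(x_i\partial_iF-x_k\partial_kF)/(x_i-x_k)$.
\end{itemize}
Sum over all entries, and use $\partial_i\Van/\Van=\sum_{k\ne i}(x_i-x_k)^{-1}$ and the product rule. This gives
\begin{align*}
\mathcal{L}(F\circ\sv)=\mathsf{L}F+4\sum_{i=1}^N\sum_{k\ne i}\frac{x_i\,\partial_iF}{x_i-x_k}=\frac{\mathsf{L}(\Van F)-F\,\mathsf{L}\Van}{\Van}.
\end{align*}
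Finally $\mathsf{L}\Van=0$, because it is an antisymmetric polynomial of lower degree than $\Van$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{driftless}]
For any polynomial $P$ on $\mathbb{R}^{2KN}$ we have
\begin{align*}
\mathbb{E}\,P(\bA+\bB_t)=\big(e^{t\mathcal{L}}P\big)(\bA),
\end{align*}
where the exponential series terminates. On monomials this is the formula for Gaussian moments. The same fact in $\mathbb{R}^{2\nu+2}$, applied to a polynomial $f$ of the squared norm, reads $\int_0^\infty q_t(x_i,y)f(y)\,dy=e^{t\mathsf{L}_i}f(x_i)$.

Suppose first that $x=\sv(\bA)\in\W$. For a symmetric polynomial $F$, these two identities and Lemma \ref{radial} give
\begin{align*}
\mathbb{E}\,F\big(\sv(\bA+\bB_t)\big)&=\big(e^{t\mathsf{D}}F\big)(x)=\frac{\big(e^{t\mathsf{L}}(\Van F)\big)(x)}{\Van(x)}\\
&=\frac{1}{\Van(x)}\int_{(0,\infty)^N}\Van(y)F(y)\prod_{i=1}^Nq_t(x_i,y_i)\,dy=\int_{\W}F(y)\,p_t(x,y)\,dy.
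\end{align*}
For the last equality, split $(0,\infty)^N$ into the $N!$ permuted copies of $\W$ and use the antisymmetry of $\Van F$.

Consequently the law of $\sv(\bA+\bB_t)$ and the positive measure $p_t(x,y)\,dy$ have the same moments, once both are averaged over permutations of the coordinates. The first has a finite exponential moment, because $|\sv(\bA+\bB_t)|$ is the squared norm of a Gaussian vector. By Tonelli's theorem so does the second. Their Laplace transforms therefore agree near the origin, and the averaged measures are equal. Sorting the coordinates recovers the original measures. Thus
\begin{align*}
\mathbb{E}\,\varphi\big(\sv(\bA+\bB_t)\big)=\int_{\W}\varphi(y)\,p_t(\sv(\bA),y)\,dy
\end{align*}
for every continuous function $\varphi$ of compact support on $\Wc$.

Both sides of this identity are continuous in $\bA$, the right hand side by \eqref{pform}. The matrices with $\sv(\bA)\in\W$ are dense, so the identity holds for every $\bA$.
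\end{proof}

\end{document}
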